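\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\begin{center}
\textbf{\Large Madness and determinacy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

\begin{center}
We prove in $ZF+AD+DC_{\R}$ that every set of reals is $\infty$-Borel, and hence that every set is Ramsey and there are no mad families, unless there is an inner model of $AD_{\R}+$``$\Theta$ is regular'' in which stationarily many levels of the Solovay hierarchy satisfy the Largest Suslin Axiom.\footnote{2020 Mathematics Subject Classification: 03E60, 03E15, 03E45, 03E25.

Keywords: mad families, Ramsey property, determinacy, $\infty$-Borel sets, Largest Suslin Axiom.}
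\end{center}

\textbf{\large Introduction}

Which regularity assumptions rule out infinite mad families? Horowitz and Shelah [HwSh] showed that Lebesgue measurability of all sets of reals does not. The Ramsey property does, by [ScTo] and [HLZ]. For the Axiom of Determinacy, the main source of regularity properties, the answer is not known. It is an old problem whether $AD$ implies that all sets are Ramsey, and T\"ornquist [To] asked whether it implies that there are no mad families. The known positive answers assume more than $AD$, such as $AD_{\R}$ in [Pr], $V=L(\R)$ in [BST], or Woodin's $AD^+$ in [NN]. The theory $AD^+$ consists of $DC_{\R}$, ordinal determinacy and the statement that every set of reals is $\infty$-Borel. Given $AD$, the last statement is enough to settle both questions. Whether it follows from $AD$ is one part of Woodin's problem of whether $AD$ implies $AD^+$ (see [La]).

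We prove that it follows from $AD+DC_{\R}$ unless the universe has inner models of a very strong determinacy theory. More precisely, assume $AD+DC$ and suppose that some set of reals is not $\infty$-Borel. Then the $\infty$-Borel sets are exactly the Suslin sets, they are the sets of reals of a model of $AD_{\R}$ whose $\Theta$ is measurable in $V$, and stationarily many levels of this model satisfy the Largest Suslin Axiom $LSA$ (Theorem 22). So both questions have positive answers under $AD+DC_{\R}$ up to and beyond $LSA$ (Theorem 24). We do not know how to remove this smallness assumption, and the unrestricted questions remain open.

The closest earlier result is Woodin's theorem that a failure of $AD^+$ yields an inner model of $AD_{\R}+DC$ (Fact 5(c) below). As far as we recall, the theory of hod mice raises this to $AD_{\R}+$``$\Theta$ is regular''. Both theories are much weaker than $LSA$; see [Sa] and [SaTr].

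The difficulty is that a well-ordered union of $\infty$-Borel sets is only known to be $\infty$-Borel when codes for its terms can be chosen. We use a set of least Wadge rank which is not $\infty$-Borel to give real indices to the $\infty$-Borel sets. Our main tool (Claim 12) turns a code for a set of indices into a code for the join of the indexed sets, without making choices. From it we obtain measurability, then uniformization, and then Suslin representations. Finally, we apply a winning strategy to itself in order to run an induction in which each new ordinal definable real serves as a notation for a more complicated set. Codes are available throughout, so the induction must stop among the $\infty$-Borel sets, and it can only stop at a model of $LSA$.

Remark: Several ingredients are borrowed. Claim 8 is due to Woodin (see [CK] and [La]), as is the idea of comparing the models $L[S,z]$ on a cone. The games in Claims 11, 13 and 21 are boundedness games of the kind introduced by Solovay. Claim 14 adapts the classical fact that, for weakly compact $\delta$, a countably generated complete Boolean algebra with the $\delta$-cc has size less than $\delta$. Claim 16 uses Kumabe--Slaman forcing [ShSl], in the spirit of Woodin's Posner--Robinson theorem under $AD$. Claim 17 is a local form of the theorem of Becker and Woodin that $AD+DC+$Uniformization makes all sets Suslin ([Be], [La]). We include a proof because we need it before we have an inner model in which to apply their theorem.

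\bigskip

\textbf{\large The main result}

\textbf{Hypothesis 1:} In this section we assume $ZF+AD+DC$, and that some set of reals is not $\infty$-Borel.

\textbf{Definition 2:} a. Reals are members of $\R=\omega^\omega$. Finite and countable sequences of reals, trees on $\omega\times\omega$ and strategies in integer games are identified with reals. For $X\subseteq\R\times\R$, $X_x$ is the section of $X$ at $x$. If $\tau$ is a strategy, $\tau[a]$ is the real it produces against $a$.

b. A \emph{code} is a well-founded formula built from the atomic formulas ``$x(n)=k$'' by negations and by disjunctions of ordinal length. It is a labelled tree of finite sequences of ordinals, and we treat it as a set of ordinals. The set of reals satisfying a code $c$ is $[c]$. Such sets are called \emph{$\infty$-Borel}, and $\Delta$ is the collection of all of them.

c. An object is obtained \emph{uniformly} from some data if it is the value at these data of a fixed class function, which may be defined from parameters. Uniform operations can be used in transfinite recursions.

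Codes for complements, continuous preimages and well-ordered unions are obtained uniformly from the given codes and functions. For each formula $\phi$, a code for $\{x: L[S,x]\models\phi(S,x)\}$ is obtained uniformly from the set of ordinals $S$ (see [La]).

\textbf{Definition 3:} Let $w(X)$ be the Wadge rank of $X$ and let $\Delta_\lambda=\{X\subseteq\R: w(X)<\lambda\}$. The following notions are defined in models of $AD^++V=L(\mathcal P(\R))$.

a. For $\beta<\Theta$, $\theta(\beta)$ is the ordinal such that $\Delta_{\theta(\beta)}$ consists of the sets which are ordinal definable (OD) from a real and a set of rank $\beta$.

b. $\lambda$ is a \emph{Solovay limit} if $0<\lambda<\Theta$ and $\theta(\beta)<\lambda$ for all $\beta<\lambda$. These are the limit members of the Solovay sequence below $\Theta$, and $\theta(\lambda)$ is then the next member.

c. $\lambda$ is an \emph{LSA point} if it is a Solovay limit and it is the largest Suslin cardinal of $L(\Delta_{\theta(\lambda)},\R)$.

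Recall that $LSA$ is $AD^+$ together with the statement that there is a largest Suslin cardinal and it belongs to the Solovay sequence [SaTr]. So $L(\Delta_{\theta(\lambda)},\R)\models LSA$ when $\lambda$ is an LSA point.

We shall use the following known results. For those in Fact 4 which have no reference, see [Mo] and [La].

\textbf{Fact 4 ($ZF+AD+DC$):} a. ([VW]) A set whose Wadge rank is a limit ordinal of uncountable cofinality is not self-dual. Every non-self-dual pointclass has a universal set.

b. ([KSS]) If a pointclass is closed under Boolean operations and real quantifiers, then the supremum of the Wadge ranks of its members equals the supremum of the lengths of its prewellorderings, and neither supremum is attained.

c. (The Coding Lemma) Let $\preceq$ be a prewellordering of length $\kappa$, and let $K_i$ $(i<\kappa)$ be nonempty sets of reals. There is a set of pairs $(a,y)$ with $y\in K_{rank(a)}$ which is $\mathbf\Sigma^1_1$ in $\preceq$ and in which every rank below $\kappa$ occurs. In particular, every relation on $\kappa$ is $\mathbf\Sigma^1_1$ in $\preceq$ when ordinals are represented by reals, so it belongs to every inner model containing $\R$ and $\preceq$.

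d. (Martin) The cone filter $\mu$ on the Turing degrees is a countably complete ultrafilter. If $Z\subseteq2^\omega$ is cofinal in the degrees and $h:Z\to\omega$, then $h$ is constant on some $[T]\subseteq Z$, where $T$ is a pointed perfect tree. The degrees of the branches of such a tree form a cone.

e. Every well-orderable family of subsets of a countable set is countable, and $\omega_1$ is inaccessible in every inner model of $ZFC$. All sets of reals have the perfect set property and the Baire property. Well-ordered unions of meager sets are meager. Every relation with domain $\R$ has a continuous uniformization on a comeager set.

\textbf{Fact 5 ($ZF+AD+DC$):} a. (Woodin, see [CK] and [La]) If $S$ is a set of ordinals, then every set of reals in $L(S,\R)$ is $\infty$-Borel.

b. (See [Sa] and [La]) An inner model containing $\R$ satisfies $AD^+$ if all of its sets of reals are Suslin in $V$.

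c. ([Wo, Theorem 9.14]) Let $\Lambda=\{A\subseteq\R: L(A,\R)\models AD^+\}$. Then $L(\Lambda,\R)\models AD^+$. If $\Lambda\neq\mathcal P(\R)$, then $L(\Lambda,\R)\models AD_{\R}+DC$.

d. (Woodin, [CK, Theorem 3.4]) In a model of $AD^++V=L(\mathcal P(\R))$, a set of reals which is OD from a set of ordinals $S$ has a code which is OD from $S$.

e. (See [Ja] and [La]) In a model of $AD^+$ in which some set of reals is not Suslin, there is a largest Suslin cardinal $\kappa$. The sets which are both Suslin and co-Suslin are the members of $\Delta_\kappa$, and this class is closed under Boolean operations and real quantifiers.

We begin by approximating $\infty$-Borel sets from the inside by analytic sets.

\textbf{Definition 6:} Let $c$ be a code and let $d$ be a Turing degree.

a. Call two subformulas of $c$ equivalent if they are satisfied by the same reals of degree $\leq d$. By Fact 4(e) there are countably many classes. Number them canonically by the ordinals below some $\gamma_0<\omega_1$, and let $\bar a$ be the number of the class of $a$.

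b. A \emph{solution} is a pair $(x,v)\in\R\times2^{\gamma_0}$ which satisfies $v(\bar c)=1$ and the following constraints, for all subformulas $a$ of $c$:

1. If $a$ is ``$x(n)=k$'', then $v(\bar a)=1$ iff $x(n)=k$.

2. If $a$ is $\neg b$, then $v(\bar a)=1-v(\bar b)$.

3. If $a$ is $\bigvee_i b_i$, then $v(\bar a)=1$ iff $v(\bar b_i)=1$ for some $i$.

Let $Y(c,d)$ be the set of first coordinates of solutions.

c. A constraint is described by finitely many integers and ordinals below $\gamma_0$, and one subset of $\gamma_0$. By Fact 4(e), there are only countably many distinct constraints. Let $S(c,d)$ be their canonical list, regarded as a set of ordinals, and let $\gamma(c,d)$ be the maximum of $\omega$, $\gamma_0$ and the length of the list.

\textbf{Observation 7:} a. $Y(c,d)\subseteq[c]$, and $Y(c,d)$ contains every member of $[c]$ of degree $\leq d$.

b. $S(c,d)$ is computed by a fixed formula in $L[c,z]$, for any $z$ of degree $d$.

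c. From $S(c,d)$ and a surjection $g:\omega\to\gamma(c,d)$ we obtain, uniformly and inside $L[S(c,d),g]$, a tree $t_g$ on $\omega\times\omega$ whose projection $p[t_g]$ is $Y(c,d)$.

\textbf{Proof:} If $(x,v)$ is a solution, then by induction $v(\bar a)$ is the truth value of $a$ at $x$, so $x\in[c]$. If $x\in[c]$ has degree $\leq d$, then these truth values depend only on $\bar a$, so they form a solution. Clause (b) is clear. For (c), use $g$ to write the constraints as a Borel condition on $(x,v)$. $\square$

For a family of sets $X_d$, let $\lim_dX_d$ be the set of $x$ which belong to $X_d$ for a cone of $d$.

\textbf{Claim 8:} a. Given codes $c_d$ for all degrees $d$, a code for $\lim_d[c_d]$ is obtained uniformly from the class of $(c_d)_d$ modulo $\mu$. The same holds for limits along any countably complete ultrafilter.

b. A code for the projection of $[c]\subseteq\R\times\R$ is obtained uniformly from $c$.

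c. If $Q\in\Delta$ and every $Q_z$ is countable, then there is a set of ordinals $S$ such that $Q_z\subseteq L[S,z]$ for all $z$.

\textbf{Proof:} a. Take the ultraproduct of the codes. It is well-founded by $DC$, and its atomic formulas are standard by countable completeness. \L o\'s's theorem holds, since in a true disjunction we can select the first true disjunct.

b. By $\mathbf\Sigma^1_1$-absoluteness, $x$ is in the projection of $Y(c,d)$ iff $Col(\omega,\gamma(c,d))$ forces over $L[S(c,d),x]$ that $(x,y)\in p[t_{\dot g}]$ for some $y$. This gives a code $c_d$ for the projection of $Y(c,d)$. By Observation 7(a), the projection of $[c]$ is $\lim_d[c_d]$.

c. Let $Q=[c]$, let $y\in Q_z$ and let $d$ be above the degrees of $y$ and $z$. For each $g$, the set $Y(c,d)_z$ is countable and $\Sigma^1_1(t_g,z)$, so it is contained in $L[S(c,d),z,g]$. Using two mutually generic $g$, we get $y\in L[S(c,d),z]$. Let $S$ be the ultraproduct of the sets $S(c,d)$. The models $L[S(c,d),z]$ have canonical well-orderings, so \L o\'s's theorem gives $y\in L[S,z]$. $\square$

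So $\Delta$ is a proper initial segment of the Wadge hierarchy, closed under complements, real quantifiers and (by $DC$) countable unions.

\textbf{Definition 9:} a. Let $\delta$ be such that $\Delta=\Delta_\delta$. It is a limit ordinal of uncountable cofinality. By Fact 4(a), there is a pointclass $\Gamma$ with a universal set $U\subseteq\R\times\R$ such that $\Delta=\Gamma\cap\check\Gamma$.

b. Let $P$ be the set of $x=\langle x_0,x_1\rangle$ such that $U_{x_0}=\R\setminus U_{x_1}$. For $x\in P$ let $D_x=U_{x_0}$ and $|x|=w(D_x)$. Thus $\Delta=\{D_x:x\in P\}$ and $\delta<\Theta$.

c. For $Y\subseteq P$, the \emph{join} of $Y$ is $J(Y)=\{(x,y):x\in Y\wedge y\in D_x\}$.

\textbf{Observation 10:} a. If $(c_i:i<\kappa)$ is a sequence of codes, then the set of $i$ such that $[c_i]\not\subseteq\bigcup_{j<i}[c_j]$ has order type less than $\delta$.

b. From any code we uniformly obtain an equivalent code all of whose disjunctions have length less than $\delta$.

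c. There is a map $u\mapsto\rho(u)$ from reals to codes such that $\Delta=\{[\rho(u)]:u\in\R\}$.

d. If $Y\subseteq P$ is analytic, then $J(Y)\in\Delta$.

\textbf{Proof:} a. Order the members of $\bigcup_i[c_i]$ by the first $i$ at which they appear. This prewellordering has a code, so Fact 4(b) applies.

b. In each disjunction, keep only the disjuncts described in (a).

c. The codes given by (b) are labelled trees on $\delta$, and $\R$ maps onto $\mathcal P(\delta)$ by the Coding Lemma.

d. Let $Y\neq\emptyset$ be the range of a continuous function $e$. The set $\{(u,y):y\in D_{e(u)}\}$ and its complement are continuous preimages of $U$, so this set is in $\Delta$. Now $J(Y)$ is a continuous image of it. $\square$

\textbf{Claim 11:} There is a function $k$ which assigns a code for $J(p[t])$ to every tree $t$ on $\omega\times\omega$ with $p[t]\subseteq P$.

\textbf{Proof:} Consider the integer game in which I produces a tree $t$, II produces a real $u$, and II wins iff $p[t]\not\subseteq P$ or $[\rho(u)]_u=J(p[t])$. Suppose that $\sigma$ is a winning strategy for I. Then $Y=\bigcup_up[\sigma[u]]$ is an analytic subset of $P$. By Observation 10(d), the set
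\[B=\{(u,(x,y)):x\in p[\sigma[u]]\wedge(x,y)\in J(Y)\}\]
is in $\Delta$. If $[\rho(u)]=B$, then $u$ defeats $\sigma$. Hence II has a winning strategy $\tau$. Given $t$, let $u=\tau[t]$, and let $k(t)$ be the code for $[\rho(u)]_u$ obtained by substituting $u$ in $\rho(u)$. $\square$

\textbf{Claim 12 (codes for joins):} If $[c]\subseteq P$, then $J([c])\in\Delta$, and a code for $J([c])$ is obtained uniformly from $c$. In particular, $\{|x|:x\in[c]\}$ is bounded in $\delta$.

\textbf{Proof:} Fix a degree $d$ and let $\gamma=\gamma(c,d)$. The space $\gamma^\omega$ is homeomorphic to $\R$, and the surjections are comeager in it. For each surjection $g$, the set of ordinals $k(t_g)$ is a code for $J(Y(c,d))$. The code depends on $g$, but the set which it defines does not. Let
\[\dot S=\{(q,\xi):q\in\gamma^{<\omega}\text{ and }\xi\in k(t_g)\text{ for comeager many }g\supseteq q\}.\]
We regard $\dot S$ as a $Col(\omega,\gamma)$-name, with value $\dot S[g]=\{\xi:\exists n\,(g\rest n,\xi)\in\dot S\}$. By the Baire property, for each $\xi$ the sets $k(t_g)$ and $\dot S[g]$ agree about $\xi$ for comeager many $g$. Well-ordered unions of meager sets are meager, so $k(t_g)=\dot S[g]$ for comeager many $g$.

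For every real $u$, comeager many $g$ are also generic over $L[\dot S,u]$. Therefore
\[u\in J(Y(c,d))\iff L[\dot S,u]\models\text{``$Col(\omega,\gamma)$ forces that $u$ satisfies the code $\dot S$''}.\]
This gives a code $c_d$ for $J(Y(c,d))$, uniformly in $c$ and $d$. By Observation 7(a), $J([c])=\lim_d[c_d]$, and we finish by Claim 8(a). The last statement holds because each $D_x$ with $x\in[c]$ is a section of $J([c])$. $\square$

\textbf{Claim 13:} There is a $\delta$-complete ultrafilter $\nu$ on $\delta$ which contains no bounded set. Hence $\delta$ is regular and measurable.

\textbf{Proof:} Let I and II produce sequences of reals $(a_n)_n$ and $(b_n)_n$ in an integer game. The rule is that all terms belong to $P$. If it is broken, the player who owns the first bad term in the order $a_0,b_0,a_1,b_1,\dots$ is at fault. If it is kept, the outcome is $\sup_n\max(|a_n|,|b_n|)<\delta$. A strategy, for either player, \emph{forces} $Z\subseteq\delta$ if in every play by it, either the opponent is at fault, or the rule is kept and the outcome is in $Z$. Let $\nu$ be the collection of sets forced by some strategy. By $AD$, $\nu$ contains $Z$ or $\delta\setminus Z$ for each $Z\subseteq\delta$. It is therefore enough to show that if $0<\kappa<\delta$ and $Z_i\in\nu$ for $i<\kappa$, then $\bigcap_iZ_i$ is unbounded in $\delta$.

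By Fact 4(b) and the Coding Lemma, there is a set of strategies $\Sigma\in\Delta$ such that each member of $\Sigma$ forces some $Z_i$, and each $Z_i$ is forced by some member of $\Sigma$. Take any $x_0\in P$. Given $x_0,\dots,x_n\in P$, let $E_n$ be the set of all terms with index $n$ produced by members of $\Sigma$ against sequences which begin with $x_0,\dots,x_n$. Then $E_n\in\Delta$, and $E_n\subseteq P$ because these strategies are never at fault. By Claim 12, we can choose $x_{n+1}\in P$ with $|x_{n+1}|>|x|$ for all $x\in E_n$. When $(x_n)_n$ is played against any member of $\Sigma$, the outcome is $\sup_n|x_n|$. This ordinal is at least $|x_0|$ and lies in every $Z_i$. $\square$

\textbf{Claim 14:} The Wadge ranks of the sets defined by a well-ordered sequence of codes are bounded in $\delta$.

\textbf{Proof:} As $\delta$ is regular, it suffices to show that such a sequence defines fewer than $\delta$ different sets. We prove that for every sequence of codes $(c_\alpha:\alpha<\delta)$, the set $[c_\alpha]$ is constant $\nu$-almost everywhere. The proof is by induction on the ordinal represented by $\alpha\mapsto rank(c_\alpha)$ in the ultrapower by $\nu$. The case of atomic formulas follows from countable completeness, and the cases of negations and empty disjunctions are immediate.

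So assume that $c_\alpha=\bigvee_{i<\kappa_\alpha}c_{\alpha,i}$ with $\kappa_\alpha>0$. If $f\in\prod_\alpha\kappa_\alpha$ represents $\xi$, then by induction $[c_{\alpha,f(\alpha)}]$ is almost everywhere equal to some set $E_\xi$. By Claim 8(a), the sets $E_\xi$ have a sequence of codes. By Observation 10(a), their union $E$ is the union of fewer than $\delta$ of them. Each $E_\xi$ is contained in $[c_\alpha]$ for almost all $\alpha$, so by $\delta$-completeness the same is true of $E$. Suppose that $[c_\alpha]\not\subseteq E$ for almost all $\alpha$, and let $f(\alpha)$ be the least $i$ such that $[c_{\alpha,i}]\not\subseteq E$. Then $f$ represents some $\xi$ with $E_\xi\not\subseteq E$, which is absurd. Hence $[c_\alpha]=E$ almost everywhere. $\square$

\textbf{Claim 15:} For every set of ordinals $S$, there is a set of ordinals $T$ such that $\R\cap L[S,T,z]\not\subseteq L[S,z]$ for a cone of $z$.

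\textbf{Proof:} For a degree $d$, let $M_d=L[S,z]$, where $z$ has degree $d$. Given an ordinal $\beta$, let $X(\beta,d)$ be the set of pairs $(\tau,x)\in M_d$ such that $\tau$ is a strategy for II and, for every real $a$ with $L[S,a]=M_d$, the real $x$ belongs to the $\beta$th set in the canonical well-ordering of $L[S,\tau[a]]$. This set is defined in $M_d$ from $S$ and $\beta$. Call $X$ \emph{special} if $X=\lim_dX(\beta(d),d)$ for some function $d\mapsto\beta(d)$. The claim follows from the next two subclaims.

Subclaim 1: The Wadge ranks of the special sets are bounded in $\delta$.

Proof: Let $p$ be a real which codes a countable set $\sigma$ of pairs of reals and a subset $\sigma'\subseteq\sigma$. Let $\beta_p(d)$ be the least $\beta$ such that $X(\beta,d)\cap\sigma=\sigma'$. Call $p$ good if $\beta_p$ is defined on a cone, and in that case let $X^p=\lim_dX(\beta_p(d),d)$. Prewellorder the good reals by comparing the functions $\beta_p$ modulo $\mu$. The set $X^p$ depends only on the rank $\xi$ of $p$, so we may call it $X^\xi$.

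Both the prewellordering and the relation $u\in X^p$ are defined by applying real quantifiers to statements about the models $L[S,z]$, so they are in $\Delta$. By recursion on $\xi$, Claim 8(b) gives codes for the levels of the prewellordering, and hence a sequence of codes for the sets $X^\xi$.

Now let $X$ be special and let $e$ be a degree. Let $\sigma$ be the set of pairs of degree $\leq e$. By the countable completeness of $\mu$, any $p$ which codes $\sigma$ and $X\cap\sigma$ is good, and $X^p\cap\sigma=X\cap\sigma$. Let $\xi(e)$ be the least $\xi$ such that $X^\xi\cap\sigma=X\cap\sigma$. Then $X=\lim_eX^{\xi(e)}$. By Claim 8(a), a code for $X$ is obtained uniformly from the ordinal represented by $e\mapsto\xi(e)$ modulo $\mu$. So a single well-ordered sequence of codes lists all the special sets, and Claim 14 applies.

Subclaim 2: If the claim fails for $S$, then every $B\in\Delta$ is a section of a special set.

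Proof: Let $T$ be a code for $B$. For all $z$ in some cone, $L[S,T,z]$ and $L[S,z]$ have the same reals. Fix $z$ in this cone. Through the well-ordering of the reals of $L[S,z]$, the set $B\cap L[S,z]$ corresponds to a subset $I\in L[S,T,z]$ of a countable ordinal $\gamma$. If $g$ is $Col(\omega,\gamma)$-generic over $L[S,T,z]$, then $(z,g)$ is interconstructible with a real in the cone, so $g^{-1}[I]$ and $I$ belong to $L[S,z][g]$. Using two mutually generic $g$, we conclude that $B\cap L[S,z]\in L[S,z]$.

Let $Z$ be the set of reals $b$ such that $B\cap L[S,b]\in L[S,b]$, and the position of this set in the canonical well-ordering of $L[S,b]$ is as small as possible among all $b'$ with $L[S,b']=L[S,b]$. Every real belongs to $L[S,b]$ for some $b\in Z$. Let I and II produce reals $a$ and $b$, and let II win iff $b\in Z$ and $a\in L[S,b]$. A strategy for I is defeated by any $b\in Z$ such that the strategy lies in $L[S,b]$. So II has a winning strategy $\tau$.

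Suppose that $d$ is above the degree of $\tau$ and $L[S,a]=M_d$. Then $\tau[a]\in Z$ and $L[S,\tau[a]]=M_d$. By the definition of $Z$, the position $\beta(d)$ of $B\cap M_d$ in $L[S,\tau[a]]$ does not depend on $a$. Hence $X(\beta(d),d)_\tau=B\cap M_d$, and $B$ is the section at $\tau$ of $\lim_dX(\beta(d),d)$. $\square$

\textbf{Claim 16:} Every relation in $\Delta$ has a uniformization in $\Delta$.

\textbf{Proof:} Let $R\in\Delta$. We may assume that its domain is $\R$. For $g,v\in2^\omega$, say that $v$ \emph{solves} $g$ if for every $x\leq_Tg$ there is $y\leq_Tv$ with $(x,y)\in R$. By countable choice, every $g$ is solved by some $v$. Let $Q\in\Delta$ be the set of $(z,y)\in2^\omega\times2^\omega$ for which there is no $g\geq_Tz$ such that $y\oplus g$ solves $g$.

Subclaim: Every $Q_z$ is countable.

Proof: Otherwise, there is a perfect tree $T$ with $[T]\subseteq Q_z$. Fix a countable dense set $D\subseteq[T]$. An \emph{axiom} is a triple $(s,n,i)\in2^{<\omega}\times\omega\times2$. A condition is a pair $(F,X)$, where $F$ is a finite set of axioms and $X\subseteq D$ is finite. It is extended by $(F',X')$ if $F\subseteq F'$, $X\subseteq X'$, and for no $(s,n,i)\in F'\setminus F$ is $s$ an initial segment of a member of $X$.

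The infinite sequences of conditions in which each term extends the previous one form a space homeomorphic to $\R$. For such a sequence $\bar q$, let $\Phi(\bar q)$ be the set of axioms which occur in it, and let $g(\bar q)=z\oplus\Phi(\bar q)$. By Fact 4(e), there are dense sets $O_n$ of finite sequences of conditions with the following properties. Each member of $O_n$ determines a value $v(n)\in2$. If $\bar q$ has an initial segment in each $O_n$, then the resulting $v$ solves $g(\bar q)$.

We build $\bar q$ together with nodes $s_0\subset s_1\subset\cdots$ of $T$, starting with the condition $(\emptyset,\emptyset)$ and with $s_0=\emptyset$. At step $n$, pick $y\in D$ extending $s_n$ and add it to the second coordinate of the current condition. Then extend the sequence to a member of $O_n$, with last condition $(F,X)$. No axiom added in this extension has its string along $y$. So there is $s$ with $s_n\subset s\subset y$ which is incompatible with the strings of all these new axioms. As $T$ is perfect, $s$ has an extension $s_{n+1}\in T$ which is not an initial segment of any member of $X$. End the step with the condition $(F\cup\{(s_{n+1},n,v(n))\},X)$.

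Let $y^*=\bigcup_ns_n\in[T]$. The axioms of $\Phi(\bar q)$ whose strings lie along $y^*$ are exactly the triples $(s_{n+1},n,v(n))$. So $v\leq_Ty^*\oplus g(\bar q)$, contradicting $y^*\in Q_z$. This proves the subclaim.

By Claim 8(c), fix $S$ such that $Q_z\subseteq L[S,z]$ for all $z$, and let $T$ be given by Claim 15. Let $H(z)$ be the first member of $2^\omega\cap L[S,T,z]\setminus L[S,z]$, or the zero sequence if there is none. Then $H\in\Delta$, and $H(z)\notin Q_z$ for a cone of $z$. Let $H^*(g)$ be the join of $g$ and the reals $H(z)$ for $z\leq_Tg$ in $2^\omega$, listed by Turing indices. By the definition of $Q$, the set of $g$ which are solved by $H^*(g)$ is cofinal in the degrees. It therefore contains all branches of a pointed perfect tree. Let $x\mapsto g_x$ be a continuous map into these branches such that $x\leq_Tg_x$. Send $x$ to the real $y\leq_TH^*(g_x)$ with the least index such that $(x,y)\in R$. This uniformization is in $\Delta$. $\square$

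\textbf{Claim 17:} Every $A\in\Delta$ is $\eta$-Suslin for some $\eta<\delta$.

\textbf{Proof:} Let $A=[c]$. For each degree $d$, use the notation of Definition 6 and let $K_d$ be the set of finite partial functions from $\gamma_0$ to $2$. A pair $(s,v)\in\omega^{<\omega}\times K_d$ is \emph{consistent} if it extends to a solution. Let $\mathcal D_d$ consist of the following requirements on $v\in K_d$:

1. ``$\xi\in dom(v)$'', for each $\xi<\gamma_0$.

2. ``$v(\bar a)=0$, or $v(\bar b_i)=1$ for some $i$'', for each constraint arising from a disjunction $a=\bigvee_ib_i$.

Suppose that $v_n\subseteq v_{n+1}$, that $(x\rest n,v_n)$ is consistent for all large $n$, and that every requirement is met by some $v_n$. Then $(x,\bigcup_nv_n)$ is a solution, so $x\in A$. Conversely, any finite part of a solution can be enlarged, within that solution, to meet a given requirement.

Let $K$ and $\mathcal D$ be the ultraproducts modulo $\mu$ of the sets $K_d$ and $\mathcal D_d$. Inclusion, consistency and meeting a requirement are interpreted in the ultraproducts as holding on a cone.

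Subclaim 1: $K$ and $\mathcal D$ can be identified with ordinals below $\delta$.

Proof: $K_d$ and $\mathcal D_d$ have canonical well-orderings of countable length. Let $\eta(d)$ be the maximum of these lengths and $\omega$. By Observation 7(b) and Claim 16, there is a function in $\Delta$ which assigns to each $z\in2^\omega$ a well-ordering of $\omega$ of type $\eta(\deg z)$. Let $e_z:\omega\to\eta(\deg z)$ be its rank function. Consider the pairs $(T,n)$ such that $T$ is a pointed perfect tree and, for $z\in[T]$, $e_z(n)$ depends only on $\deg z$. Each such pair represents a member of $\prod_d\eta(d)/\mu$, and by Fact 4(d) every member is represented. The induced prewellordering of these pairs is in $\Delta$, so its length is less than $\delta$. This proves the subclaim.

By the Coding Lemma, there is a map $u\mapsto f_u$ from $\R$ onto the set of functions from $K$ to $\mathcal D$, such that the relation $f_u(v)=D$ is in $\Delta$ when ordinals are represented by reals. Say that $x$ \emph{survives} $(u_n:n<\omega)$ if there are $\emptyset=v_0\subseteq v_1\subseteq\cdots$ in $K$ such that, for all $n$, $(x\rest n,v_n)$ is consistent and $v_{n+1}$ meets $f_{u_n}(v_n)$. By the Coding Lemma again, this relation is in $\Delta$. A member $x$ of $A$ survives every sequence, since on a cone we can use finite parts of the unique solution with first coordinate $x$.

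In round $n$ of the game $G$, II plays a real $u_n$ and then I plays an integer $x(n)$. Player I wins iff $x\notin A$ and $x$ survives $(u_n)_n$.

Subclaim 2: Player I has no winning strategy in $G$.

Proof: Suppose that $\sigma$ is winning for I. For $\bar u\in\R^n$, let $\sigma(\bar u)\in\omega^n$ be the sequence of its replies. Fix $d$. A \emph{position} is a pair $(\bar u,v)\in\R^{<\omega}\times K_d$ such that $(\sigma(\bar u),v)$ is consistent. For $D\in\mathcal D_d$, a \emph{$D$-successor} of $(\bar u,v)$ is a position $(\bar u^\frown u,v')$ such that $v'\supseteq v$ meets $D$. Define ranks inductively: $r_d(\bar u,v)\leq\alpha$ iff for some $D$, all the $D$-successors of $(\bar u,v)$ have rank less than $\alpha$.

A position with no rank has, for each $D$, a $D$-successor with no rank. As $\mathcal D_d$ is countable, $DC$ would then give a sequence of positions meeting all the requirements, and so a play by $\sigma$ with $x\in A$. Therefore every position has a rank. Let $D_d(\bar u,v)$ be the first $D$ such that all $D$-successors of $(\bar u,v)$ have smaller rank. If $(\bar u,v)$ is not a position, let it be the first member of $\mathcal D_d$.

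Now let II play $u_n$ such that $f_{u_n}$ is the ultraproduct of the functions $v\mapsto D_d((u_0,\dots,u_{n-1}),v)$. Since $\sigma$ wins, the resulting $x$ survives. Take witnesses $v_n$ and representatives $d\mapsto v_n(d)$. For a cone of $d$, the ordinals $r_d((u_0,\dots,u_{n-1}),v_n(d))$ are defined and strictly decreasing in $n$, a contradiction.

Subclaim 3: $G$ is determined.

Proof: We use the method of [HaKe] and [Ke]. For $z\in2^\omega$, let $G_z$ be the integer game in which II must give each $u_n$ by an index for computing it from $z$. If II wins some $G_z$, then II wins $G$. Otherwise, by Claim 16, a function in $\Delta$ assigns to each $z$ a winning strategy $\sigma_z$ for I in $G_z$.

Player I now plays $G$ while choosing pointed perfect trees $2^{<\omega}=T_0\supseteq T_1\supseteq\cdots$ and indices $i_0,i_1,\dots$. When II plays $u_n$, the branches of $T_n$ which compute $u_n$ are cofinal in the degrees. By Fact 4(d), there are $T_{n+1}\subseteq T_n$, $i_n$ and $x(n)$ such that, for all $z\in[T_{n+1}]$, the index $i_n$ computes $u_n$ from $z$ and $\sigma_z$ answers $i_0,\dots,i_n$ by $x(n)$. By Claim 16, these choices can be made by a function, so we have a strategy. By compactness, some $z$ is a branch of every $T_n$. The play then comes from a play by $\sigma_z$, so I wins it. This proves the subclaim.

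So II has a winning strategy $\pi$, and $x\in A$ iff $x$ survives $(\pi(x\rest n):n<\omega)$. The finite attempts to witness this form a tree on $\omega\times K$ which projects to $A$. $\square$

\textbf{Observation 18:} Let $W=L(\Delta,\R)$.

a. $\mathcal P(\R)\cap W=\Delta$, $\Theta^W=\delta$ and $W\models AD^++AD_{\R}+DC$.

b. From a code for $B\subseteq\R\times\R$ we uniformly obtain a code for
\[\{(z,x,y):y\text{ is OD in }W\text{ from }B_z\text{ and }x\}.\]

c. There is a club $C_0\subseteq\delta$ of Solovay limits $\lambda$ of $W$ such that every set in $\Delta_\lambda$ is $\eta$-Suslin for some $\eta<\lambda$. For $\lambda\in C_0$, every relation in $\Delta_\lambda$ has a uniformization in $\Delta_\lambda$.

\textbf{Proof:} a. If $A\in\Delta$, then $L(A,\R)\models AD^+$ by Fact 5(a), Claim 17 and Fact 5(b). Conversely, every set of reals in a model of $AD^+$ is $\infty$-Borel. So $\Delta$ is the class $\Lambda$ of Fact 5(c), and the conclusions follow.

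b. As $\delta$ is regular, the code $c$ given by Observation 10(b) is a tree on an ordinal below $\delta$. So $c\in W$ by the Coding Lemma. The displayed set is OD in $W$ from $c$. By Fact 5(d), we can take its first code which is OD in $W$ from $c$.

c. Work in $W$ and let $w(E)=\beta<\delta$. By Claim 16, there is a function $F$ such that, for every $x$, the real $F(x)$ is not OD from $E$ and $x$. If $F$ were OD from $E$ and a real $x$, then so would be $F(x)$. Hence $\theta(\beta)<\delta$. Continuous preimages of $\eta$-Suslin sets are $\eta$-Suslin, so Claim 17 and the regularity of $\delta$ give $C_0$. For $\eta<\lambda\in C_0$, any tree on $\omega\times\omega\times\eta$ is OD from a real and a member of $\Delta_\lambda$, by Fact 4(b,c). The uniformization by its leftmost branches is therefore in $\Delta_\lambda$. $\square$

We now define the induction which will locate the LSA points.

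\textbf{Definition 19:} Let $\tau$ be a strategy for II. For a real $m$, write $\tau(m)=\tau[\langle\tau,m\rangle]$.

a. $\tau$ is \emph{sound on} $N\subseteq\R$ if $\tau(m)\in P$ for all $m\in N$. If $N\in\Delta$ and $\tau$ is sound on $N$, let
\[B(\tau,N)=\{(m,y):m\in N\wedge y\in D_{\tau(m)}\},\]
\[N^+=N\cup\{\langle x,y\rangle:y\text{ is OD in }W\text{ from }B(\tau,N)\text{ and }x\}.\]
By Claim 8(b), Claim 12 and Observation 18(b), codes for these two sets are obtained uniformly from $\tau$ and a code for $N$.

b. Let $N^\tau_0=\emptyset$, and take unions at limits. If $\tau$ is sound on $N^\tau_\alpha$, let $B^\tau_\alpha=B(\tau,N^\tau_\alpha)$ and $N^\tau_{\alpha+1}=(N^\tau_\alpha)^+$. Otherwise the construction stops. The same recursion produces codes for all these sets, so they are in $\Delta$, at limit stages as well.

c. Let $Z$ be the set of $z=\langle\tau,n\rangle$ such that for some $\alpha$, $\tau$ is sound on $N^\tau_\alpha$ and $n\in N^\tau_{\alpha+1}\setminus N^\tau_\alpha$. This $\alpha$ is unique. Denote it by $\alpha(z)$, and let $h(z)=\max(\alpha,w(N^\tau_\alpha),w(B^\tau_\alpha))$.

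\textbf{Claim 20:} $h$ is bounded below $\delta$ on every analytic $Z'\subseteq Z$.

\textbf{Proof:} We run the constructions for all $z=\langle\tau,n\rangle\in Z'$ together, freezing each one just before $n$ enters. Let $\tilde N_\alpha\subseteq Z'\times\R$ be the set whose section at $z$ is $N^\tau_{\min(\alpha,\alpha(z))}$, and let $\tilde B_\alpha$ be the set whose section at $z\in Z'$ is $B^\tau_{\min(\alpha,\alpha(z))}$.

We define codes for these sets by recursion on $\alpha$. The continuous map $(\langle\tau,n\rangle,m)\mapsto\tau(m)$ sends $\tilde N_\alpha$ into $P$. So from a code for $\tilde N_\alpha$, Claims 8(b) and 12 give a code for the join of its image, and hence a code for $\tilde B_\alpha$. Observation 18(b) then gives a code for the set whose section at $z\in Z'$ is $((\tilde N_\alpha)_z)^+$. Now $(\tilde N_{\alpha+1})_z$ equals $((\tilde N_\alpha)_z)^+$ if $n$ is not in this set, and it equals $(\tilde N_\alpha)_z$ otherwise. This gives a code for $\tilde N_{\alpha+1}$. At limits we take disjunctions.

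Let $\alpha^*=\sup\{\alpha(z):z\in Z'\}$. If $\alpha<\alpha(z)$, then $N^\tau_\alpha\neq N^\tau_{\alpha+1}$, since otherwise $n$ would never enter. So the sets $\tilde N_\alpha$ $(\alpha\leq\alpha^*)$ are strictly increasing, and $\alpha^*<\delta$ by Observation 10(a). Thus $h$ is bounded on $Z'$ by $\max(\alpha^*,w(\tilde N_{\alpha^*}),w(\tilde B_{\alpha^*}))<\delta$. $\square$

\textbf{Claim 21:} Every club $C\subseteq\delta$ contains an LSA point of $W$.

\textbf{Proof:} We may assume that $C\subseteq C_0$. Let I and II produce reals $z$ and $x$, and let II win iff
\[z\notin Z,\quad\text{or}\quad x\in P\text{ and }|x|\geq\min(C\setminus(h(z)+1)).\]
The reals produced by a winning strategy for I would form an analytic subset of $Z$. By Claim 20, any $x\in P$ with $|x|$ large enough would defeat that strategy. So II has a winning strategy $\tau$. We apply Definition 19 to this $\tau$, and omit the superscripts.

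Subclaim 1: $\tau$ is sound on $N_\alpha$ for every $\alpha$.

Proof: By induction on $\alpha$. If $m\in N_\alpha$, then $m\in N_{\beta+1}\setminus N_\beta$ for some $\beta<\alpha$, and $\tau$ is sound on $N_\beta$. So $\langle\tau,m\rangle\in Z$. As $\tau$ is winning, $\tau(m)=\tau[\langle\tau,m\rangle]\in P$. This proves the subclaim.

Let $\alpha^*>0$ be least such that $N_{\alpha^*+1}=N_{\alpha^*}$, and let $N=N_{\alpha^*}$ and $B=B_{\alpha^*}$. Both sets are in $\Delta$. For $\alpha<\alpha^*$, let $\lambda_\alpha$ be the least member of $C$ above $\alpha$, $w(N_\alpha)$ and $w(B_\alpha)$. If $m\in N_{\alpha+1}\setminus N_\alpha$, then $D_{\tau(m)}$ has rank at least $\lambda_\alpha$, and it is a section of every later $B_\beta$. Hence the $\lambda_\alpha$ are strictly increasing, and they are all at most $w(B)$.

Subclaim 2: The relation $R=\{(x,y):\langle x,y\rangle\notin N\}$ has domain $\R$, and it has no uniformization which is OD in $W$ from $B$ and a real.

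Proof: Fix $x$. If $\langle x,y\rangle\in N$, then $y$ is OD in $W$ from $x$ and some $B_\alpha$. So the set of such $y$ is well-orderable, hence countable. Suppose that a function $F:\R\to\R$ is OD in $W$ from $B$ and $x$. Then so is $F(x)$, and therefore $\langle x,F(x)\rangle\in N_{\alpha^*+1}=N$.

Subclaim 3: $\alpha^*$ is a limit ordinal.

Proof: Suppose that $\alpha^*=\alpha+1$. Then $N$ is OD in $W$ from $N_\alpha$ and $B_\alpha$, so $R\in\Delta_{\lambda_\alpha}$. By Observation 18(c), $R$ has a uniformization of rank less than $\lambda_\alpha\leq w(B)$. This uniformization is Wadge reducible to $B$, contradicting Subclaim 2.

It follows that $\lambda=\sup_{\alpha<\alpha^*}\lambda_\alpha$ belongs to $C$, that $\alpha^*\leq\lambda\leq w(B)$, and that $N$ is the union of the sets $N_\alpha\in\Delta_\lambda$ $(\alpha<\alpha^*)$. Fix a set $E$ of Wadge rank $\lambda$. The members of $\Delta_\lambda$ are indexed by their continuous reductions to $E$. Comparing their Wadge ranks gives a prewellordering of length $\lambda$ which is projective in $E$. Apply the Coding Lemma to the sets of indices for the $N_\alpha$. It shows that $N$, and hence $R$, is projective in $E$.

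Let $M=L(\Delta_{\theta(\lambda)},\R)$, where $\theta(\lambda)$ is computed in $W$. By Fact 5(b), $M\models AD^+$. Every set of reals in $M$ is OD in $W$ from $E$ and a real, and so from $B$ and a real. By Subclaim 2, $R$ has no uniformization in $M$, so it is not Suslin in $M$. By Fact 5(e), $M$ has a largest Suslin cardinal $\kappa$. As $R\notin\Delta_\kappa$ is projective in $E$, we have $E\notin\Delta_\kappa$, so $\kappa\leq\lambda$.

On the other hand, every set in $\Delta_\lambda$ and its complement are projections of trees on ordinals below $\lambda$. These trees belong to $M$ by the Coding Lemma. So $\Delta_\lambda\subseteq\Delta_\kappa$ and $\kappa=\lambda$. Since $\lambda\in C_0$ is a Solovay limit of $W$, it is an LSA point. $\square$

\textbf{Theorem 22 $(ZF+AD+DC)$:} Suppose that some set of reals is not $\infty$-Borel. Let $\Delta$ be the collection of $\infty$-Borel sets and let $W=L(\Delta,\R)$. Then:

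a. $\Delta$ is the collection of Suslin sets, $\Delta=\mathcal P(\R)\cap W$, and $W\models AD^++AD_{\R}+DC$.

b. $\Theta^W$ is a measurable cardinal in $V$. In particular, $W\models$ ``$\Theta$ is regular''.

c. The LSA points of $W$ form a stationary subset of $\Theta^W$.

\textbf{Proof:} Suslin sets are $\infty$-Borel, so (a) follows from Claim 17 and Observation 18(a). Clause (b) is Claim 13, and clause (c) is Claim 21. $\square$

\begin{center}
\textbf{\large On a question of T\"ornquist}
\end{center}

We now drop Hypothesis 1 and return to mad families and the Ramsey property. The next claim is essentially known from [Ma] and [NN]. We prove it in order to show that it needs no other part of $AD^+$.

\textbf{Claim 23 $(ZF+AD+DC_{\R})$:} If every set of reals is $\infty$-Borel, then every subset of $[\omega]^\omega$ is Ramsey and there are no infinite mad families.

\textbf{Proof:} We identify infinite subsets of $\omega$ with their increasing enumerations. Recall that $AD$ makes $\omega_1$ inaccessible in every inner model of $ZFC$.

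Let $X=[c]\subseteq[\omega]^\omega$. In $L[c]$, some Mathias condition $(\emptyset,y)$ decides whether the generic real satisfies $c$. There is a Mathias real $x\subseteq y$ over $L[c]$, and all of its infinite subsets are Mathias reals as well [Ma]. So $x$ is homogeneous for $X$.

Suppose now that $\mathcal A$ is an infinite mad family. Let $I$ be the proper ideal generated by $\mathcal A$ and the finite sets. Let $c$ be a code for the set of infinite $x$ which are almost contained in a member of $\mathcal A$. Let $H=L[c,I]$, with $I$ used as a predicate, and let $\mathcal U\in H$ be an ultrafilter of $H$ which is disjoint from $I$. We use two standard properties of Laver forcing with $\mathcal U$ over $H$ (see [JuSh]). First, some tree $T$ with empty stem decides whether the generic real satisfies $c$. Second, an increasing sequence $x$ is generic provided that for every $f:\omega^{<\omega}\to\mathcal U$ in $H$, we have $x(n)\in f(x\rest n)$ for all large $n$. In $V$, these functions can be listed as $(f_k:k<\omega)$.

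As $\mathcal U$ is countable and $\mathcal A$ is maximal, $\mathcal U$ has an infinite pseudo-intersection $z_0$ contained in some $a_0\in\mathcal A$. Every member of $\mathcal U$ has infinitely many points outside $a_0$. So $\mathcal U$ also has an infinite pseudo-intersection $z_1$ contained in some $a_1\in\mathcal A\setminus\{a_0\}$. For any $e\in2^\omega$, we can recursively build a branch $x$ of $T$ with $x(n)\in z_{e(n)}\cap\bigcap_{k\leq n}f_k(x\rest n)$ for all $n$, and this branch is generic. If $e$ is constant, then $x\in[c]$. If $e$ alternates, then $x\notin[c]$. This contradicts the choice of $T$. $\square$

\textbf{Theorem 24 $(ZF+AD+DC_{\R})$:} Suppose that no inner model containing $\R$ satisfies
\[AD^++AD_{\R}+\text{``$\Theta$ is regular and the LSA points are stationary in $\Theta$''}.\]
This holds, in particular, if no inner model containing $\R$ satisfies $LSA$. Then:

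a. Every set of reals is $\infty$-Borel.

b. Every subset of $[\omega]^\omega$ is Ramsey.

c. There are no infinite mad families.

\textbf{Proof:} Suppose that $A\subseteq\R$ is not $\infty$-Borel. Then $A$ is not $\infty$-Borel in $L(A,\R)$. This model satisfies $AD+DC_{\R}$, and hence $DC$, because each of its members is definable in it from $A$, an ordinal and a real. Theorem 22, applied in $L(A,\R)$, gives an inner model of the excluded theory. This proves (a). Clauses (b) and (c) follow by Claim 23. $\square$

\bigskip

\textbf{\large References}

[Be] Howard Becker, A property equivalent to the existence of scales, Trans. Amer. Math. Soc. 287 (1985), 591--612

[BST] Karen Bakke Haga, David Schrittesser and Asger T\"ornquist, Maximal almost disjoint families, determinacy, and forcing, J. Math. Log. 22 (2022), arXiv:1810.03016

[CK] Andr\'es Caicedo and Richard Ketchersid, A trichotomy theorem in natural models of $AD^+$, Contemp. Math. 533 (2011), 227--258

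[HaKe] Leo Harrington and Alexander Kechris, On the determinacy of games on ordinals, Ann. Math. Logic 20 (1981), 109--154

[HLZ] Jialiang He, Jintao Luo and Shuguo Zhang, Ramsey property and pathological sets: almost disjointness, independence and other maximal objects, arXiv:2604.26570

[HwSh] Haim Horowitz and Saharon Shelah, Madness and regularity properties, arXiv preprint, 2017

[Ja] Steve Jackson, Structural consequences of AD, Handbook of Set Theory, Springer, 2010

[JuSh] Haim Judah and Saharon Shelah, $\Delta^1_2$-sets of reals, Ann. Pure Appl. Logic 42 (1989), 207--223

[Ke] Alexander Kechris, ``AD + Uniformization'' is equivalent to ``Half $AD_{\R}$'', Cabal Seminar 81--85, Lecture Notes in Mathematics 1333, Springer, 1988

[KSS] Alexander Kechris, Robert Solovay and John Steel, The axiom of determinacy and the prewellordering property, Cabal Seminar 77--79, Lecture Notes in Mathematics 839, Springer, 1981

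[La] Paul Larson, Extensions of the Axiom of Determinacy, University Lecture Series 78, Amer. Math. Soc., 2023

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111

[Mo] Yiannis Moschovakis, Descriptive Set Theory, second edition, Amer. Math. Soc., 2009

[NN] Itay Neeman and Zach Norwood, Happy and mad families in $L(\R)$, J. Symbolic Logic 83 (2018), 572--597

[Pr] Karel Prikry, Determinateness and partitions, Proc. Amer. Math. Soc. 54 (1976), 303--306

[Sa] Grigor Sargsyan, Descriptive inner model theory, Bull. Symbolic Logic 19 (2013), arXiv:1206.2712

[SaTr] Grigor Sargsyan and Nam Trang, The Largest Suslin Axiom, arXiv:2112.04396

[ScTo] David Schrittesser and Asger T\"ornquist, The Ramsey property implies no mad families, Proc. Natl. Acad. Sci. USA 116 (2019), arXiv:1904.05824

[ShSl] Richard Shore and Theodore Slaman, Defining the Turing jump, Math. Res. Lett. 6 (1999), 711--722

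[To] Asger T\"ornquist, Definability and almost disjoint families, Adv. Math. 330 (2018), arXiv:1503.07577

[VW] Robert Van Wesep, Wadge degrees and descriptive set theory, Cabal Seminar 76--77, Lecture Notes in Mathematics 689, Springer, 1978

[Wo] W. Hugh Woodin, The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal, second edition, de Gruyter, 2010

\end{document}
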